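\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the degree law for preferential attachment\\
with random initial degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Deijfen, van den Esker, van der Hofstad and Hooghiemstra studied a
preferential attachment graph whose vertices arrive with i.i.d.\ numbers of
edges. Assuming a moment of order $1+\eps$, they showed that the degree
sequence converges at a polynomial rate, uniformly in the degree, and that
the error is $O(\sqrt{(\log t)/t})$ when the number of edges is constant. We
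derive both statements from one elementary drift inequality in $\ell^2$. The
argument needs no concentration inequality, no coupling and no separate
study of the expected degree sequence. It also gives the explicit rate
$t^{-\eps/(1+\eps)}$ for $\eps\le1$, removes the logarithm whenever the
variance is finite, and proves convergence whenever the mean is finite.
\end{abstract}

\section{Introduction}

Preferential attachment \cite{BA} explains power-law degrees through growth:
newcomers favor vertices that are already well connected. In the basic
model, every newcomer brings the same number of edges. Deijfen, van den
Esker, van der Hofstad and Hooghiemstra \cite{DEHH} let this number be random
and possibly heavy tailed, so that a large degree can be either acquired
over time or present from birth. Their main theorem identifies the limiting
degree distribution and gives a rate of convergence.

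The proof in \cite{DEHH} treats the mean of the degree counts and their
fluctuations separately, and unbounded initial degrees make both steps long.
The purpose of this paper is to give a short proof of the full theorem. We
regard the degree counts as a single vector, and show that its Euclidean
distance to a suitable multiple of the limit can only grow slowly. We first
define the model and state the result.

\subsection{Definition of the model}

Let $W,W_1,W_2,\ldots$ be i.i.d.\ positive integers with finite mean $\mu$,
and put $r_k=\prob(W=k)$. Let $m$ be the smallest $k$ with $r_k>0$, and fix
$\delta>-m$. The multigraph $G(1)$ has vertices $v_0,v_1$ and $W_1$ parallel
edges. Given $G(t)$, write $N_k(t)$ for its number of vertices of degree
$k$, and define its \emph{total weight} by
\[
S_t=\sum_{k}(k+\delta)N_k(t).
\]
To obtain $G(t+1)$, add a vertex $v_{t+1}$ with $W_{t+1}$ edges. These edges
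pick their other endpoints in $G(t)$ independently of each other, a given
vertex of degree $k$ in $G(t)$ being picked with probability
$(k+\delta)/S_t$. This is the PARID-model of \cite{DEHH}. All degrees are at
least $m$, and
\begin{equation}\label{weight}
S_1=2(W_1+\delta),\qquad S_{t+1}-S_t=2W_{t+1}+\delta .
\end{equation}
We write $\F_t$ for the $\sigma$-field generated by $G(1),\ldots,G(t)$, with
$\F_0$ trivial. Note that $W_{t+1}$ is independent of $\F_t$.

\subsection{Heuristics and main result}

Let $p_k(t)=N_k(t)/(t+1)$, and put
\[
\sigma=2\mu+\delta,\qquad \theta=\sigma/\mu,
\]
so that $\sigma>\mu\ge1$. By \eqref{weight} we have $S_t\approx\sigma t$.
Hence a vertex of degree $k$ gains about $(k+\delta)/(\theta t)$ edges per
step on average. If $N_k(t)\approx tp_k$, then counting the vertices that
enter and leave degree $k$ suggests that
\begin{equation}\label{rec}
p_k=r_k+\frac{k-1+\delta}{\theta}\,p_{k-1}-\frac{k+\delta}{\theta}\,p_k
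\quad (k\ge m),\qquad p_k=0\quad(k<m).
\end{equation}
The unique solution is the nonnegative sequence
\begin{equation}\label{pk}
p_k=\frac{\theta}{k+\delta+\theta}\sum_{l=m}^k r_l
\prod_{j=l}^{k-1}\frac{j+\delta}{j+\delta+\theta},\qquad k\ge m,
\end{equation}
which is the limit found in \cite{DEHH}. Our error bound depends on the model
only through the function
\[
H(b)=\E\big[\min\{bW,W^2\}\big],\qquad b\ge0.
\]

\begin{theorem}\label{main}
For every $t\ge1$ and $b>0$,
\[
\E\bigg[\Big(\sum_{k\ge1}\big(p_k(t)-p_k\big)^2\Big)^{1/2}\bigg]
\le \frac{2b}{t}+\frac{20H(b)}{b}.
\]
\end{theorem}

\begin{cor}\label{cor}
Let $D_t=\max_{k\ge1}|p_k(t)-p_k|$. The following hold as $t\to\infty$.
\begin{itemize}
\item[\rm(a)] If $\E[W^{1+\eps}]<\infty$ for some $\eps\in(0,1]$, then
$\prob(D_t\ge t^{-\gamma})\to0$ for every $\gamma<\eps/(1+\eps)$.
\item[\rm(b)] If $\E[W^2]<\infty$, in particular if $r_m=1$, then
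$\prob(D_t\ge\omega_t/\sqrt t)\to0$ whenever $\omega_t\to\infty$.
\item[\rm(c)] Assuming only $\mu<\infty$, we have $\E[D_t]\to0$.
\end{itemize}
\end{cor}

\begin{proof}
Since $\min\{bW,W^2\}\le b^{1-\eps}W^{1+\eps}$, Theorem \ref{main} with
$b=t^{1/(1+\eps)}$ gives
\[
\E[D_t]\le\big(2+20\,\E[W^{1+\eps}]\big)\,t^{-\eps/(1+\eps)}.
\]
Markov's inequality yields (a) and, with $\eps=1$, also (b). For (c), take
$b=\sqrt t$ and note that $H(b)/b\to0$ as $b\to\infty$, by dominated
convergence.
\end{proof}

The main theorem of \cite{DEHH} asserts that, if $\E[W^{1+\eps}]<\infty$ for
some $\eps>0$, then $\prob(D_t\ge t^{-\gamma})\to0$ for some
$\gamma\in(0,\frac12)$, and that for $r_m=1$ one may use
$C\sqrt{(\log t)/t}$, with $C$ large, in place of $t^{-\gamma}$. The first
assertion follows from (a), as $\eps$ can always be decreased. The second is
(b) with $\omega_t=C\sqrt{\log t}$.

\subsection{Related work}

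The two-step method of \cite{DEHH} goes back to Bollob\'as, Riordan, Spencer
and Tusn\'ady \cite{BRST}; see \cite[Chapter 8]{vdH} for a textbook account
with constant initial degrees. Cooper and Frieze \cite{CF} treated bounded
random initial degrees within a more general model. For other variants of
preferential attachment, Stein's method gives rates for the law of the
degree of a uniformly chosen vertex, that is, for the expected degree
sequence \cite{PRR,Ross,BDO}.

Unbounded initial degrees have also been studied through local limits.
Garavaglia, Hazra, van der Hofstad and Ray \cite{GHHR} use P\'olya urns and
couplings under a moment of order $1+\eps$, and Banerjee, Deka and
Olvera-Cravioto \cite{BDOC} treat collapsed branching processes under a
finite mean. Local convergence describes much more than the degrees, but it
does not by itself give a rate. The mean cannot simply be allowed to be
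infinite: Makai, Polito and Sacerdote \cite{MPS} show that $p_k(t)$ has no
deterministic limit when $\delta=0$ and $r_k$ is proportional to
$k^{-\alpha}$ with $\alpha\in(1,2)$. We know of no proof of the quantitative
theorem for the PARID-model other than the one in \cite{DEHH}. The origins of
the ideas used here are described in Section \ref{sec-disc}.

\section{Proof of Theorem \ref{main}}

Sequences are indexed by $k\ge m$ and viewed as elements of $\ell^2$, with
norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. Summing
\eqref{rec} gives
$\sum_{j\le k}p_j+(k+\delta)p_k/\theta=\sum_{j\le k}r_j\le1$. Therefore
\begin{equation}\label{pbounds}
\|p\|\le\sum_kp_k\le1,\qquad (k+\delta)p_k\le\theta\le\sigma .
\end{equation}
We center $N(t)=(N_k(t))_{k\ge m}$ by means of the total weight, rather than
the number of vertices. Thus, for $t\ge1$, we write
\begin{equation}\label{split}
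N(t)-(t+1)p=X_t+Z_t,\qquad
X_t=N(t)-\frac{S_t}{\sigma}\,p,\qquad
Z_t=\Big(\frac{S_t}{\sigma}-t-1\Big)p,
\end{equation}
and we set $X_0=Z_0=0$. The proof rests on two propositions. The first says
that both processes have small steps and little outward drift.

\begin{prop}\label{drift}
For $Y=X$ and for $Y=Z$, and for all $t\ge0$,
\begin{itemize}
\item[\rm(a)] $\|Y_{t+1}-Y_t\|\le4W_{t+1}$;
\item[\rm(b)] $\E\big[\langle Y_t,Y_{t+1}-Y_t\rangle\mid\F_t\big]
\le2H(\|Y_t\|)$.
\end{itemize}
\end{prop}

\noindent The second says that such a process stays near the origin.

\begin{prop}\label{growth}
If an adapted $\ell^2$-valued process $Y$ with $Y_0=0$ satisfies {\rm(a)}
and {\rm(b)}, then $\E\|Y_t\|\le b+10\,tH(b)/b$ for all $t\ge1$ and $b>0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{split} and the two propositions,
$\E\|N(t)-(t+1)p\|\le2b+20\,tH(b)/b$. Now divide by $t+1$.
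\end{proof}

\subsection{Proof of Proposition \ref{drift}}

\paragraph{Proof of (a).}
Since $\mu,\sigma\ge1$, every $w\ge m$ satisfies
\[
0<\frac{2w+\delta}{\sigma}=1+\frac{2(w-\mu)}{\sigma}\le2w-1 .
\]
So, for $t\ge1$, the quantity $S_t/\sigma$ increases by at most $2W_{t+1}-1$
in one step. Also $\|N(t+1)-N(t)\|\le2W_{t+1}+1$, because one vertex is added
and at most $W_{t+1}$ others change degree. As $\|p\|\le1$, this proves (a)
for both processes. For $t=0$, use $\|N(1)\|=2$ and
$0<S_1/\sigma\le2(2W_1-1)$.\qed

\paragraph{Proof of (b).}
The left side is zero if $t=0$ and, by \eqref{weight}, if $Y=Z$. So let $Y=X$
and $t\ge1$. All expectations in this proof are conditional on $\F_t$. We
abbreviate
\[
x=X_t,\qquad N_k=N_k(t),\qquad W=W_{t+1},\qquad q_k=(k+\delta)/S_t .
\]
Then $x$ is absolutely summable, $q_k$ is positive and increasing in $k$, and
$\sum_kq_kN_k=1$. By \eqref{pbounds},
\begin{equation}\label{qx}
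q_kx_k=q_kN_k-(k+\delta)p_k/\sigma
\end{equation}
is a difference of two numbers in $[0,1]$. Consequently,
\begin{equation}\label{decay}
|x_j|\le1/q_j\le1/q_k\qquad\text{for all }j\ge k .
\end{equation}
In particular, all series below converge absolutely.

Given $W$, a vertex of degree $k$ receives a binomial number $B_k$ of new
edges, with parameters $W$ and $q_k$. (Sums involving $B_k$ run over the
finitely many $k$ with $N_k\ge1$.) The degree of the new vertex has law $r$,
and $\E[S_{t+1}-S_t]=\sigma$. By linearity of expectation,
\[
\E\langle x,X_{t+1}-X_t\rangle
=\sum_kN_k\,\E[x_{k+B_k}-x_k]-\langle x,p-r\rangle .
\]
Define $R_k$ by $x_{k+B_k}-x_k=B_k(x_{k+1}-x_k)+R_k$, and note that
$\E[B_k]=\mu q_k$. Moreover, \eqref{rec} and a shift of the index give
\begin{equation}\label{parts}
\langle x,p-r\rangle
=\mu\sum_k\frac{(k+\delta)p_k}{\sigma}\,(x_{k+1}-x_k).
\end{equation}
Using \eqref{qx}, we arrive at the exact identity
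\begin{equation}\label{identity}
\E\langle x,X_{t+1}-X_t\rangle
=\mu\sum_kq_kx_k(x_{k+1}-x_k)+\sum_kN_k\,\E[R_k].
\end{equation}

The first sum is nonpositive. Indeed,
\[
2q_kx_k(x_{k+1}-x_k)\le q_k(x_{k+1}^2-x_k^2)\le q_{k+1}x_{k+1}^2-q_kx_k^2,
\]
and the right side telescopes to $-q_mx_m^2$, since $q_kx_k^2\le|x_k|\to0$.

The second sum accounts for vertices that are hit more than once. We have
\[
R_k=x_{k+B_k}-B_kx_{k+1}+(B_k-1)x_k,
\]
which vanishes if $B_k\le1$ and is otherwise at most
$2B_k\sup_{j\ge k}|x_j|$. Hence $R_k\le2B_k\|x\|$ and, by \eqref{decay},
also $R_k\le2B_k(B_k-1)/q_k$. Since $\E[B_k\mid W]=Wq_k$ and
$\E[B_k(B_k-1)\mid W]\le W^2q_k^2$, it follows that
\[
\E[R_k\mid W]\le2q_k\min\{\|x\|W,\,W^2\}.
\]
Averaging over $W$ and using $\sum_kq_kN_k=1$, we see that the second sum in
\eqref{identity} is at most $2H(\|x\|)$.\qed

\subsection{Proof of Proposition \ref{growth}}\label{sec-growth}

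Let $\phi(x)=\sqrt{b^2+\|x\|^2}$. For all $x,y\in\ell^2$,
\begin{equation}\label{taylor}
\phi(x+y)-\phi(x)\le\frac{\langle x,y\rangle}{\phi(x)}
+\min\Big\{2\|y\|,\frac{\|y\|^2}{2b}\Big\}.
\end{equation}
The bound with $2\|y\|$ holds because $\phi$ is $1$-Lipschitz and
$|\langle x,y\rangle|\le\phi(x)\|y\|$. The other bound follows from
$\sqrt{u+v}\le\sqrt u+v/(2\sqrt u)$, with $u=\phi(x)^2\ge b^2$ and
$v=2\langle x,y\rangle+\|y\|^2$.

Apply \eqref{taylor} with $x=Y_s$ and $y=Y_{s+1}-Y_s$. By (a), the minimum is
at most $8\min\{W_{s+1},W_{s+1}^2/b\}$. Together with (b), this gives
\begin{equation}\label{onestep}
\E\big[\phi(Y_{s+1})-\phi(Y_s)\mid\F_s\big]
\le\frac{2H(\|Y_s\|)}{\phi(Y_s)}+\frac{8H(b)}{b}\le\frac{10H(b)}{b},
\end{equation}
where the last step uses $\min\{\|x\|W,W^2\}/\phi(x)\le\min\{W,W^2/b\}$. Take
expectations and sum over $0\le s<t$. Since $\phi(Y_0)=b$ and
$\|Y_t\|\le\phi(Y_t)$, the proposition follows.\qed

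\subsection{Discussion and related results}\label{sec-disc}

The proof is now complete, and we compare it with that of \cite{DEHH}. There,
concentration is obtained by truncating the initial degrees, bounding the
increments of a Doob martingale by a resampling argument, and coupling the
truncated graph to the original one. The mean is then identified by an
induction with several error terms, which uses the tail asymptotics of $p$,
the Marcinkiewicz--Zygmund inequality and a large deviation bound.

Three observations make these steps unnecessary. First, after centering at
$(S_t/\sigma)p$, the random normalization $S_t$ enters the main term of
\eqref{identity} only as a positive factor, so it never has to be replaced by
its mean there. Second, this term has a sign in $\ell^2$, so it can be
discarded, and all degrees are controlled together without a union bound.
Third, a vertex of degree $k$ is hit twice with probability at most
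$W^2q_k^2$, and \eqref{decay} cancels one factor $q_k$. Thus no estimate of
the maximal degree is needed, even for $\delta$ close to $-m$.

The general tools are classical. Following the distance to the limit through
its one-step drift is the basic method of stochastic approximation \cite{RM},
and $\phi$ is a standard smoothing of the norm. For martingales, Proposition
\ref{growth} is a first-moment relative of the von Bahr--Esseen inequality
\cite{vBE}. The definition of $X_t$ corresponds to removing the component
along the principal eigenvector in a generalized P\'olya urn; see
\cite{Janson}, and \cite{NP} for recent mean-square bounds for urns and
random trees. Identity \eqref{parts} expresses that $p$ is stationary for a
birth process with restarts, the point of view taken in \cite{BDO}. The
summed form of \eqref{rec} also appears in \cite{GV}.

Finally, although the limit theorem does not require it, the argument gives
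Gaussian tails when $W\le M$ almost surely. Take $b=M\sqrt t$, and let $Y=X$
or $Y=Z$. The increments of $\phi(Y_s)$ are at most $4M$ in absolute value,
and by \eqref{onestep} their conditional means are at most $10M/\sqrt t$. By
the Azuma--Hoeffding inequality, a sum of $t$ martingale differences bounded
by $c$ in absolute value is at least $a>0$ with probability at most
$e^{-a^2/(2tc^2)}$. With $c=8M$, this gives
$\prob(\|Y_t\|\ge(11+\lambda)M\sqrt t)\le e^{-\lambda^2/128}$. Hence, by
\eqref{split},
\[
\prob\Big(D_t\ge\frac{(22+2\lambda)M}{\sqrt t}\Big)\le2e^{-\lambda^2/128},
\qquad\lambda>0,\ t\ge1 .
\]

\end{document}
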